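\documentclass[11pt]{amsart}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[a4paper, total={6.5in, 8in}]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof that point sets with few angles are almost collinear or co-circular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhowmick, Roche-Newton and Warren proved that a large set of $n$ points in the plane has a point at which it determines $n^{1+c}$ distinct angles, unless it belongs to one of five families supported almost entirely on a line or circle. Their proof rests on the weak polynomial Freiman-Ruzsa theorem and the subspace theorem. We give a short proof which needs neither. It uses only double counting and three classical facts from planar combinatorial geometry, and it works for every $c<1/200$.
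\end{abstract}

\maketitle

\section{Introduction}

This note concerns the number of angles which a finite set $P\subset\R^2$ determines at one of its points. For $q\in P$, called the \emph{pin}, let $\cA_q(P)\subseteq[0,\pi]$ be the set of angles $zqz'$, where $z$ and $z'$ are distinct points of $P\setminus\{q\}$.

It can happen that $|\cA_q(P)|\ll|P|$ for every pin.\footnote{We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ if $X\leq CY$ for an absolute constant $C$.} One example is a regular polygon, with or without its centre. Another consists of a point $p$ and the points in which equally spaced rays from $p$ meet a line, with or without the mirror image of $p$. Bhowmick, Roche-Newton and Warren \cite[Theorem 1]{BRW} showed that any set which does not share the incidence structure of such an example, and is not collinear, has a pin with at least $|P|^{1+c}$ angles, for an unspecified absolute constant $c>0$. We prove their theorem in the following explicit form.

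\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large and let $P\subset\R^2$ be a set of $n$ points. Then some $q\in P$ satisfies
\[
|\cA_q(P)|\gg n^{1+\frac{1}{200}},
\]
unless one of the following holds:
\begin{enumerate}
\item $P$ lies on a line,
\item $P$ consists of $n-1$ points on a line and one further point,
\item $P$ consists of $n-2$ points on a line and two mirror images in that line,
\item $P$ lies on a circle,
\item $P$ consists of $n-1$ points on a circle and its centre.
\end{enumerate}
\end{theorem}

The proof in \cite{BRW} traps the directions from three pins in a multiplicative group of small rank, by means of the weak polynomial Freiman-Ruzsa theorem \cite{GGMT}. It then applies the subspace theorem in the form of \cite{ESS}, and it treats rich lines and circles with a sum-product estimate from \cite{ENR}. None of these results is used here. Apart from B\'ezout's theorem, we quote only Beck's theorem, the existence of spanning trees with low crossing number, and the Pach-Sharir incidence bound. The heavier method does give something that ours does not: for sets in general position, it shows that all but two of the pins determine many angles.

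Our argument is closest to that of Konyagin, Passant and Rudnev \cite{KPR}, who found $\gg n^{5/4}$ angles in any set in convex position which is not co-circular. They observed that neighbouring points subtend few distinct angles, and converted equal angles into incidences with cubic curves. We take this plan from them. They need many pins which all see a large part of $P$ in the same order, and a general point set has no such pins. The main new observation is that a matching with low crossing number, which always exists, is an adequate substitute for this order. Lemma \ref{lem:few} and its use in Section \ref{sec:rich} adapt the consecutive differences argument of Ruzsa, Shakan, Solymosi and Szemer\'edi \cite{RSSS}. The use of Beck's theorem and the division into two cases follow \cite{BRW}.

\subsection{A sketch of the proof of Theorem \ref{thm:main}}

Suppose that each pin determines only about $n$ angles. Pair up the points of $P$ so that every line crosses $O(\sqrt n)$ of the resulting segments. Seen from a typical pin, most of these segments are then so short that they subtend only about $\sqrt n$ different angles. Hence two random segments look equally long from about $\sqrt n$ pins, and these pins lie on a cubic curve. We obtain about $n^2$ cubics with about $\sqrt n$ points of $P$ on each, which is far more than the incidence bound allows. The cubics are essentially distinct, unless $P$ has very many points on a line or circle. In that case we pair consecutive points of the line or circle instead. Most segments now subtend one of boundedly many angles at each of two suitable pins, whereas the two angles almost determine the segment.

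\section{Pre-processing via the theorems of Beck and Chazelle-Welzl}

Throughout, $P$ is a set of $n$ points in $\R^2\cong\mathbb C$, and $n$ is large. For $z\neq q$, let $\theta_q(z)=\arg(z-q)\in\R/\pi\Z$ be the direction of the line $qz$. For $q\in P$, put
\[
D_q:=\{\theta_q(z):z\in P\setminus\{q\}\},\qquad B_q:=D_q-D_q .
\]
Up to sign and modulo $\pi$, each non-zero element of $B_q$ belongs to $\cA_q(P)$. Thus
\begin{equation}\label{eq:B}
|D_q|\leq|B_q|\leq 2|\cA_q(P)|+1,
\end{equation}
and our task is to find a pin for which $B_q$ is large.

A \emph{segment} is an ordered pair $e=(z,z')$ of distinct points of $P$. The angle it subtends at $q$ is
\[
\angle_q e:=\theta_q(z')-\theta_q(z)\in\R/\pi\Z,
\]
with the convention that $\angle_qe=0$ if $q\in\{z,z'\}$. A line \emph{crosses} $e$ if $z$ and $z'$ lie strictly on opposite sides of it. A \emph{matching} is a set of segments, no two of which share an endpoint.

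We need the following two results. A short proof of the second is given in \cite[Section 5]{KMS}.

\begin{theorem}[Beck \cite{Be}]\label{thm:beck}
There is an absolute constant $\delta>0$ such that either some line contains at least $\delta n$ points of $P$, or the pairs of points of $P$ span at least $\delta n^2$ lines.
\end{theorem}

\begin{theorem}[Welzl \cite{We}, Chazelle and Welzl \cite{CW}]\label{thm:CW}
There is a spanning tree on $P$, drawn with straight edges, such that every line disjoint from $P$ meets $O(\sqrt n)$ of its edges.
\end{theorem}

\begin{lemma}\label{lem:pre}
Suppose that no line contains $\delta n$ points of $P$. Then there exist
\begin{enumerate}
\item a set $Q\subseteq P$ with $|Q|\geq\delta n$, such that $|D_q|\geq\delta n$ for all $q\in Q$, and
\item a matching $E$ with $|E|=\lfloor n/2\rfloor$, such that every line crosses $O(\sqrt n)$ of its segments.
\end{enumerate}
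\end{lemma}

\begin{proof}
Theorem \ref{thm:beck} gives $\sum_{q\in P}|D_q|\geq2\delta n^2$. Each term is at most $n$, and (1) follows.

For (2), walk around the tree of Theorem \ref{thm:CW}, using each edge twice, and list the points as $z_1,\dots,z_n$ in order of first visit. Let $E=\{(z_1,z_2),(z_3,z_4),\dots\}$. A line which crosses $(z_i,z_{i+1})$ meets the part of the walk between these two points, so a line disjoint from $P$ crosses $O(\sqrt n)$ segments of $E$. Any other line can be shifted off $P$ without losing a crossing.
\end{proof}

\section{Finding few angles via low crossing number}

The following lemma drives both cases of the proof.

\begin{lemma}\label{lem:few}
Let $q\in P$ and $\kappa\geq1$. Let $E$ be a non-empty set of segments such that no line crosses more than $\kappa$ of them. Then there is a subset $E'\subseteq E$ with $|E'|\geq\frac34|E|$ such that
\[
|\{\angle_qe:e\in E'\}|\leq 1+\frac{32\kappa|B_q|^2}{|D_q||E|}.
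\]
\end{lemma}

\begin{proof}
Write $D=D_q$ and $B=B_q$. If $q$ is collinear with the endpoints of $e$, then $\angle_qe=0$ and we put $I_e=\emptyset$. Otherwise, the directions of the lines through $q$ which cross $e$ form an open arc $(\alpha,\beta)$ of $\R/\pi\Z$. Its ends lie in $D$, and its length is $\pm\angle_qe$ modulo $\pi$. In this case we put $I_e=[\alpha,\beta)$.

No direction lies in $I_e$ for more than $\kappa$ segments $e$, since a slightly larger direction would lie in the interiors of all these arcs. Therefore
\[
\sum_{e\in E}\sum_{d\in D}|B\cap(I_e-d)|=\sum_{b\in B}\sum_{d\in D}|\{e\in E:b+d\in I_e\}|\leq\kappa|B||D|.
\]
Set $h=8\kappa|B|/|E|$, and let $E'$ consist of those $e\in E$ for which $\sum_{d\in D}|B\cap(I_e-d)|\leq h|D|/2$. By Markov's inequality, $|E'|\geq\frac34|E|$.

Call an arc $[b,b')$ with distinct ends $b,b'\in B$ \emph{short} if it contains at most $h$ elements of $B$. Such an arc is determined by $b$ and by the number of elements of $B$ which it contains, so there are at most $h|B|$ short arcs. If $e\in E'$ and $I_e\neq\emptyset$, then the $|D|$ translates $I_e-d$ are distinct arcs of the same length with ends in $B$, and at least half of them are short. Hence these arcs $I_e$ have at most $2h|B|/|D|$ different lengths. Each length accounts for at most two values of $\angle_qe$, and the only other possible value is $0$.
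\end{proof}

\section{Encoding equal angles by cubic curves}

Let $e=(z,z')$ and $f=(w,w')$ be segments with four distinct endpoints. Writing $u=x+iy$, define
\[
F_{e,f}(x,y):=\operatorname{Im}\Big[(u-z')(u-w)\,\overline{(u-z)(u-w')}\,\Big]\in\R[x,y].
\]
The quartic part of the bracket is the real quantity $|u|^4$, so $F_{e,f}$ has degree at most $3$. At $u=q$, the bracket either vanishes or has argument $\angle_qe-\angle_qf$ modulo $\pi$. Therefore
\begin{equation}\label{eq:equal}
\angle_qe=\angle_qf\implies F_{e,f}(q)=0.
\end{equation}
The next lemma shows that only lines and circles can be components of many of these curves with $e$ fixed.

\begin{lemma}\label{lem:cubic}
Let $E$ be a matching and let $e=(z,z')\in E$.
\begin{enumerate}
\item The polynomial $F_{e,f}$ is non-zero for every $f\in E\setminus\{e\}$.
\item Let $G\in\R[x,y]$ be non-constant. Suppose that its real zero set has more than one point, and is not a line or circle through $z$. Then $G$ divides $F_{e,f}$ for at most two $f\in E\setminus\{e\}$.
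\end{enumerate}
\end{lemma}

\begin{proof}
We rewrite all polynomials in the independent variables $u=x+iy$ and $v=x-iy$. For $f=(w,w')$, this gives
\[
2iF_{e,f}=(u-z')(u-w)(v-\overline z)(v-\overline{w'})-(u-z)(u-w')(v-\overline{z'})(v-\overline w).
\]
This has degree at most $2$ in $v$, and setting $u=z$ leaves
\begin{equation}\label{eq:slice}
(z-z')(z-w)(v-\overline z)(v-\overline{w'}),
\end{equation}
which has degree exactly $2$. In particular, (1) holds.

As $G$ is real, its coefficients of $u^jv^k$ and $u^kv^j$ are conjugate. So $G$ has the same degree $d\geq1$ in $u$ as in $v$. Let $g(v)$ be the result of setting $u=z$ in $G$, and suppose that $G$ divides $F_{e,f}$. Then $g$ divides \eqref{eq:slice}. Setting $u=z$ does not lower the degree of $F_{e,f}$ in $v$, so it does not lower that of any factor. Hence $\deg g=d\leq2$.

If $g(\overline{w'})\neq0$, then $g$ is a constant multiple of $v-\overline z$. This means that $d=1$ and that $G$ vanishes at the point $z$. But $d=1$ says that $G$ is a combination of $x^2+y^2$, $x$, $y$ and $1$, so its zero set is a line or circle through $z$, contrary to assumption. Thus $\overline{w'}$ is one of the at most two roots of $g$. The polynomial $g$ does not depend on $f$, and $w'$ determines $f$ because $E$ is a matching.
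\end{proof}

\section{The case in which no line or circle is rich}

We use the following special case of the Pach-Sharir theorem \cite{PS}. For a short proof in this algebraic setting, see \cite[Theorem 4.1]{KMS}.

\begin{theorem}[Pach and Sharir]\label{thm:PS}
Let $\Gamma$ be a finite set of algebraic curves in $\R^2$ of degree at most $3$, no two of which have $10$ points in common. Then
\[
\sum_{\gamma\in\Gamma}|\gamma\cap P|\ll n^{10/19}|\Gamma|^{18/19}+n+|\Gamma|.
\]
\end{theorem}

\begin{theorem}\label{thm:poor}
If no line or circle contains more than $n^{0.81}$ points of $P$, then $|B_q|\gg n^{1.005}$ for some $q\in P$.
\end{theorem}

\begin{proof}
Take $Q$ and $E$ from Lemma \ref{lem:pre}. By a \emph{factor} we mean an irreducible real factor, up to scaling, of some $F_{e,f}$ with $e,f\in E$ distinct. Call a factor \emph{heavy} if it vanishes on at least $k:=n^{0.49}$ points of $P$, and \emph{light} otherwise. For $q\in P$, let
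\begin{itemize}
\item $r(q)$ be the number of heavy factors vanishing at $q$,
\item $s(q)$ be the number of pairs $(e,f)\in E^2$ with $e\neq f$ such that a light factor of $F_{e,f}$ vanishes at $q$.
\end{itemize}

We first choose a pin for which both numbers are small. Put $I=\sum_{q\in P}r(q)$, so that there are at most $I/k$ heavy factors. By B\'ezout's theorem, two distinct factors have at most $9$ common zeros. Theorem \ref{thm:PS} therefore gives $I\ll n^{10/19}(I/k)^{18/19}+n+I/k$, and so
\[
I\ll n^{10}k^{-18}+n\ll n^{1.18}.
\]
Each $F_{e,f}$ has at most three factors, so $\sum_{q\in P}s(q)\leq3k|E|^2\leq n^{2.49}$. Since $|Q|\gg n$, Markov's inequality provides a pin $q\in Q$ with
\begin{equation}\label{eq:pin}
r(q)\ll n^{0.18}\qquad\text{and}\qquad s(q)\ll n^{1.49}.
\end{equation}

Now apply Lemma \ref{lem:few} to $q$ and $E$, with $\kappa\ll\sqrt n$. As $|B_q|\geq|D_q|\gg n$, the segments of the resulting set $E'$ subtend $O(|B_q|^2/n^{3/2})$ different angles at $q$. Among the zero sets of the heavy factors vanishing at $q$, consider those which are lines or circles, and remove from $E'$ every segment with an endpoint on one of them. This removes at most $r(q)n^{0.81}\ll n^{0.99}$ segments, so the remaining set $E''$ has size $\gg n$.

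Let $M$ be the number of pairs $(e,f)\in E''\times E''$ with $\angle_qe=\angle_qf$. By the Cauchy-Schwarz inequality,
\[
M\gg\frac{n^{7/2}}{|B_q|^2}.
\]
On the other hand, at most $n$ of these pairs have $e=f$. For each of the others, some factor of $F_{e,f}$ vanishes at $q$, by \eqref{eq:equal}. This factor is light for at most $s(q)$ pairs. Given $e\in E''$ and a heavy factor vanishing at $q$, Lemma \ref{lem:cubic}(2) applies by the definition of $E''$, and leaves at most two choices for $f$. Hence \eqref{eq:pin} yields
\[
M\leq n+s(q)+2n\,r(q)\ll n^{1.49}.
\]
Comparing the two bounds, we get $|B_q|^2\gg n^{2.01}$.
\end{proof}

\section{The case of a rich line or circle}\label{sec:rich}

Say that distinct points $p,q\in P$ are \emph{admissible} for $\gamma$ if either
\begin{itemize}
\item $\gamma$ is a line, and $p$ and $q$ lie off $\gamma$ and are not mirror images in it, or
\item $\gamma$ is a circle, $p$ lies on $\gamma$, and $q$ is neither on $\gamma$ nor its centre.
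\end{itemize}

\begin{lemma}\label{lem:two}
Let $p,q$ be admissible for $\gamma$, and let $\alpha,\beta\in\R/\pi\Z$. Then at most two segments $e$ with endpoints on $\gamma\setminus\{p\}$ satisfy $\angle_pe=\alpha$ and $\angle_qe=\beta$.
\end{lemma}

\begin{proof}
Suppose first that $\gamma$ is a line. We may assume that $\alpha,\beta\neq0$, as otherwise there is no such segment. Normalise so that $\gamma=\R$, $p=i$ and $q=a+ib$ with $b\neq0$. For $e=(x,x')$, the angle $\angle_qe$ is the argument of
\[
(x'-q)\overline{(x-q)}=(x-a)(x'-a)+b^2+ib(x'-x),
\]
and similarly for $p$. With $\lambda=\cot\alpha$ and $\mu=b\cot\beta$, the two conditions become
\[
xx'+1=\lambda(x'-x),\qquad (x-a)(x'-a)+b^2=\mu(x'-x).
\]
The first defines the hyperbola $(x-\lambda)(x'+\lambda)=-1-\lambda^2$. Their difference is the linear equation
\[
a(x+x')+(\mu-\lambda)(x'-x)=a^2+b^2-1.
\]
This can hold identically only if $a=0$ and $b^2=1$, that is $q=\pm i$, which is not admissible. So there are at most two solutions.

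Now let $\gamma$ be the unit circle, and write $e=(z,z')$. By the inscribed angle theorem, $\angle_pe=\alpha$ means that $z'=\omega z$, where $\omega=\exp(2i\alpha)$. We may assume that $\omega\neq1$. Putting $\zeta=q/z$, we have
\[
\beta=\arg\frac{\omega z-q}{z-q}=\arg\frac{\omega-\zeta}{1-\zeta}\pmod\pi,
\]
so $\zeta$ lies on a fixed line or circle through $1$ and $\omega$. It also lies on the circle $|\zeta|=|q|$, which does not pass through $1$. This leaves at most two values of $\zeta$, and $\zeta$ determines $e$ since $q\neq0$.
\end{proof}

We can now recover the bound which \cite{BRW} and, for circles, \cite{KPR} obtain from sum-product estimates.

\begin{theorem}\label{thm:rich}
Let $\gamma$ be a line or circle containing $t\geq3$ points of $P$, and let $p,q$ be admissible for $\gamma$. Then $L:=\max\{|B_p|,|B_q|\}\gg t^{5/4}$.
\end{theorem}

\begin{proof}
List the points of $(P\cap\gamma)\setminus\{p\}$ in order along $\gamma$, and pair the first with the second, the third with the fourth, and so on. This gives a matching $E$ with $|E|\gg t$, and no line crosses more than two of its segments. A line through $p$ or $q$ meets $\gamma$ at most twice, so $|D_p|,|D_q|\gg t$, and in particular $L\gg t$.

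Apply Lemma \ref{lem:few} with $\kappa=2$ at both $p$ and $q$. At least half of $E$ lies in both of the resulting subsets, and on this half the pair $(\angle_pe,\angle_qe)$ takes $O((L^2/t^2)^2)$ values. By Lemma \ref{lem:two}, each value occurs at most twice. Thus $t\ll L^4/t^4$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that none of (1)--(5) holds. By \eqref{eq:B}, it is enough to find a pin $q$ with $|B_q|\gg n^{1.005}$. Theorem \ref{thm:poor} provides one, unless some line or circle $\gamma$ contains more than $n^{0.81}$ points of $P$.

If $\gamma$ is a line, then the failure of (1)--(3) gives two points of $P$ off $\gamma$ which are not mirror images. (Three points cannot be mirror images in pairs.) If $\gamma$ is a circle, then the failure of (4) and (5) gives a point of $P$ which is neither on $\gamma$ nor its centre. In both cases $P$ contains an admissible pair, and Theorem \ref{thm:rich} gives a pin $q$ with
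\[
|B_q|\gg(n^{0.81})^{5/4}=n^{1.0125}\geq n^{1.005}.\qedhere
\]
\end{proof}

\end{document}
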